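# Hidden Constants of Motion of a Charged Spinning Particle in the Kerr–Newman Field in Two-Spinor Language

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-spinor equations of a charged particle in gravitational and electromagnetic fields are extended to include the forces that act through the spin, up to second order. For a particle with the multipole moments of a Kerr–Newman black hole, explicit Carter and Rüdiger constants are obtained. They Poisson commute with each other and with the Hamiltonian up to terms cubic in the spin, so the motion is integrable through second order. This holds for general orbits and spin directions in the Kerr–Newman field, with magnetic charge, NUT charge and cosmological constant allowed, and more generally in Carter's metric with two arbitrary functions. No expansion is made in the charges or in the strength of gravity.

## 1. Introduction

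Whether a conservation law is easy to see depends on the variables in use. Carter's constant for the Kerr–Newman field [3] first came out of a separation of variables. It became a geometrical object when Walker and Penrose traced it to a symmetric two-index spinor [4]. This suggests describing the moving particle by spinors too.

Buitrago [1], following [2], does so with a pair of Weyl spinors whose transport gives both the trajectory and the precession of the spin. He couples them to gravity and treats radial motion in a weak Schwarzschild field with a Coulomb force. In that model the spin does not act back on the orbit.

When it does act back, integrability requires two hidden constants, those of Carter and Rüdiger. At first order in the spin they are known for neutral particles [6] and, in supersymmetric mechanics, for charged ones [7]. The neutral first-order equations have recently been separated without using field equations [8].

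At second order the two interactions have been handled separately. For a neutral particle with the quadrupole of a black hole, the constants were found in Kerr by Compère, Druart and Vines [9]. Integrability was extended to type D Einstein spacetimes in [10], and to fourth order in Kerr in [11]. For a charged particle, de Firmian and Vines [12] found the constants in the flat limit $G\to0$ of the Kerr–Newman field; see also [13]. Kim [14] obtained constants to all orders in spin in self-dual Einstein–Maxwell backgrounds, which do not include the real Kerr–Newman field. To our knowledge the second-order problem for a charged particle in that field has remained open.

We solve it here. The particle has charge $q$, momentum $p^a=mu^a$, spin vector $s^a$, spin tensor $S^{ab}$ with $S^{ab}p_b=0$, and Hamiltonian

$$
H=-\frac{m^2}{2}-\frac q2F_{ab}S^{ab}+\frac18R_{abcd}S^{ab}S^{cd}+\frac{q}{2m}\,s^as^bu^c\nabla_aF_{bc}. \tag{1}
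$$

The three couplings are a magnetic moment with $g=2$ and the mass and electric quadrupoles of a Kerr–Newman black hole. The full Riemann tensor appears, including its Ricci part. In flat spacetime (1) is the model of [12], and for $q=0$ in vacuum it is that of [9]. The result is stated in Section 5.

As in [9–12], we work with scalars built from the Killing–Yano tensor. Instead of solving for the coefficients of an ansatz, we take components in the frame of the two spinors. The spinless motion then becomes a Newtonian two-centre problem, and the second-order constants follow by differentiating its commutation relations twice with respect to the position of the centres.

We use $G=c=1$, signature $(-+++)$, and $[\nabla_c,\nabla_d]V^a=R^a{}_{bcd}V^b$.

## 2. Spinor Equations and the Moving Frame

Two spinors with $\eta^A\pi_A=1$ define an orthonormal frame along a worldline $z(\lambda)$:

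$$
u=\frac{\eta\bar\eta+\pi\bar\pi}{\sqrt2},\qquad e_3=\frac{\eta\bar\eta-\pi\bar\pi}{\sqrt2},\qquad e_1-ie_2=\sqrt2\,\eta\bar\pi . \tag{2}
$$

Write $F^a{}_b=\phi^A{}_B\delta^{A'}_{B'}+\delta^A_B\bar\phi^{A'}{}_{B'}$. The equations of [1] are

$$
\frac{D\eta^A}{d\tau}=\frac qm\phi^A{}_B\eta^B,\qquad \frac{D\pi^A}{d\tau}=\frac qm\phi^A{}_B\pi^B,\qquad \frac{dz}{d\tau}=u. \tag{3}
$$

Bold letters will denote components along $e_1,e_2,e_3$, and a dot or $D$ the derivative in $\lambda$. A general motion of the frame has the form

$$
\dot z=\nu u+\mathbf w,\qquad Du=\boldsymbol\beta,\qquad De_i=\beta_iu+\boldsymbol\omega\times e_i. \tag{4}
$$

A two-form $W$ has electric and magnetic parts $(W_E)_i=W(e_i,u)$ and $(W_M)_i=\frac12\epsilon_{ijk}W(e_j,e_k)$. As a linear map it acts by

$$
W\dot z=(\mathbf W_E\cdot\mathbf w)\,u+\nu\mathbf W_E+\mathbf w\times\mathbf W_M. \tag{5}
$$

The turning of the frame changes $\mathbf W_E$ at the rate $\boldsymbol\beta\times\mathbf W_M+\mathbf W_E\times\boldsymbol\omega$, and $\mathbf W_M$ at the rate $\mathbf W_E\times\boldsymbol\beta+\mathbf W_M\times\boldsymbol\omega$.

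Equations (3) say that every leg of the frame obeys the Lorentz force law. With $d\tau=m\,d\lambda$ they read

$$
\nu=m,\qquad \mathbf w=0,\qquad \boldsymbol\beta=q\mathbf F_E,\qquad \boldsymbol\omega=-q\mathbf F_M. \tag{6}
$$

## 3. Extension to Spin Forces in the Gravitational Field

Let the spin have constant components $\mathbf s$, so that $\mathbf S_E=0$ and $\mathbf S_M=\mathbf s$, and let $m>0$ be a dynamical variable. We use the phase space of Künzle and Souriau [15]. Its coordinates are the position, the momentum and the direction of the spin, ten in all. A function $f$ on it is an expression in $m$, $\mathbf s$ and frame components that is invariant under simultaneous rotations.

The flow generated by $f$ follows from the action

$$
\int\big[(mu_a+qA_a)\dot z^a+\mathbf s\cdot\boldsymbol\omega-f\big]\,d\lambda. \tag{7}
$$

If $\mathbf s$ is along $e_3$, the spin term is $2|\mathbf s|\,\mathrm{Im}(\pi_AD\eta^A)$.

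Subscripts on a function denote partial derivatives. Let $\nabla_0f$ and $\boldsymbol\nabla f$ be the derivatives of $f$ along $u$ and $e_i$ with the frame parallel transported. Let $\mathsf Bf$ be its derivative under boosts of the frame. Along the motion (4),

$$
\dot f=df(Z)+\mathbf s\cdot(f_s\times\boldsymbol\omega),\qquad df(Z)=\nu\nabla_0f+\mathbf w\cdot\boldsymbol\nabla f+\boldsymbol\beta\cdot\mathsf Bf+\dot m f_m, \tag{8}
$$

where $Z=(\nu,\mathbf w,\boldsymbol\beta,\dot m)$.

A displacement $\Delta z$ with parallel transported frame changes $\mathbf s\cdot\boldsymbol\omega$ by $-\frac12S^{cd}R_{cdab}\Delta z^a\dot z^b$. It therefore yields the Mathisson–Papapetrou–Dixon force law

$$
Dp_a=\Pi_{ab}\dot z^b-\nabla_af,\qquad \Pi_{ab}=qF_{ab}-\tfrac12R_{abcd}S^{cd}.
$$

A boost $\mathbf b$ changes $\boldsymbol\omega$ by $\mathbf b\times\boldsymbol\beta$. A rotation $\boldsymbol\theta$ changes it by $\dot{\boldsymbol\theta}+\boldsymbol\omega\times\boldsymbol\theta$. Varying also $m$, we obtain

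$$
\begin{aligned}
\nu&=-f_m, & m\mathbf w&=\mathsf Bf-\boldsymbol\beta\times\mathbf s, & \boldsymbol\omega&=f_s,\\
\dot m&=\boldsymbol\Pi_E\cdot\mathbf w+\nabla_0f, & m\boldsymbol\beta&=\nu\boldsymbol\Pi_E+\mathbf w\times\boldsymbol\Pi_M-\boldsymbol\nabla f.
\end{aligned} \tag{9}
$$

Here we have fixed the component of $\boldsymbol\omega$ along $\mathbf s$, which is pure gauge. For small $\mathbf s$ these linear equations have a unique solution $Z_f$. For $f=H$ they reduce to (6) as $\mathbf s\to0$.

Equations (9) are equivalent to $\boldsymbol\omega=f_s$ together with $df=\Omega(Z_f,\cdot\,)$, where

$$
\begin{aligned}
\Omega(Z,Z')={}&\nu'\dot m-\nu\dot m'+m(\mathbf w\cdot\boldsymbol\beta'-\mathbf w'\cdot\boldsymbol\beta)+\boldsymbol\Pi_E\cdot(\nu\mathbf w'-\nu'\mathbf w)\\
&-\boldsymbol\Pi_M\cdot(\mathbf w\times\mathbf w')-\mathbf s\cdot(\boldsymbol\beta\times\boldsymbol\beta').
\end{aligned} \tag{10}
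$$

The Poisson bracket is the derivative of $f$ along the flow of $k$:

$$
\{f,k\}=df(Z_k)+\mathbf s\cdot(f_s\times k_s). \tag{11}
$$

Now expand in powers of $\mathbf s$: $f=f_0+f_1+f_2$, $Z_f=Z_f^0+Z_f^1+\dots$, and $\Omega=\Omega_0+\Omega_1$. Let $X_f$ be the derivative along the *leading flow* of $f$, which has $Z=Z_f^0$ and $\boldsymbol\omega=(f_1)_s$. The first three orders of the bracket are

$$
\begin{aligned}
\{f,k\}_0&=X_kf_0,\\
\{f,k\}_1&=X_kf_1+df_0(Z_k^1),\\
\{f,k\}_2&=X_kf_2-X_fk_2+\Omega_0(Z_f^1,Z_k^1).
\end{aligned} \tag{12}
$$

The first two lines are immediate. For the third, the expansions of $df=\Omega(Z_f,\cdot\,)$ and $dk=\Omega(Z_k,\cdot\,)$ give

$$
df_1(Z_k^1)=\Omega_0(Z_f^1,Z_k^1)+\Omega_1(Z_f^0,Z_k^1),\qquad df_0(Z_k^2)=-dk_2(Z_f^0)+\Omega_1(Z_k^1,Z_f^0).
$$

The $\Omega_1$ terms cancel in the sum. Adding $df_2(Z_k^0)$ and the second-order part of the last term of (11) gives (12).

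## 4. The Kerr–Newman Metric in the Spinor Frame

Let $\Sigma=r^2+y^2$ and consider Carter's metric [3]

$$
ds^2=-\frac{\Delta_r}{\Sigma}(dt+y^2d\psi)^2+\frac{\Delta_y}{\Sigma}(dt-r^2d\psi)^2+\frac{\Sigma}{\Delta_r}dr^2+\frac{\Sigma}{\Delta_y}dy^2, \tag{13}
$$

with the potential

$$
A=-\frac{Qr}{\Sigma}(dt+y^2d\psi)-\frac{Q_my}{\Sigma}(dt-r^2d\psi). \tag{14}
$$

The functions $\Delta_r(r)$ and $\Delta_y(y)$ are smooth and arbitrary. We work where they and $\Sigma$ are positive. The Kerr–Newman–NUT–(anti-)de Sitter solution has

$$
\Delta_r=(r^2+a^2)(1-\Lambda r^2/3)-2Mr+Q^2+Q_m^2,\qquad \Delta_y=(a^2-y^2)(1+\Lambda y^2/3)+2M_{\rm NUT}\,y.
$$

Take the positively oriented coframe

$$
\vartheta^0=\sqrt{\tfrac{\Delta_r}{\Sigma}}(dt+y^2d\psi),\quad \vartheta^1=\sqrt{\tfrac{\Delta_y}{\Sigma}}(dt-r^2d\psi),\quad \vartheta^2=\sqrt{\tfrac{\Sigma}{\Delta_y}}\,dy,\quad \vartheta^3=\sqrt{\tfrac{\Sigma}{\Delta_r}}\,dr.
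$$

The one fact about (13) that we quote is that, for all $\Delta_r,\Delta_y$,

$$
h=r\,\vartheta^3\wedge\vartheta^0+y\,\vartheta^1\wedge\vartheta^2\quad\text{satisfies}\quad \nabla_wh=\xi\wedge w,\qquad \xi=\partial_t, \tag{15}
$$

for every vector $w$. See [16], where $h$ has the opposite sign. This is the tensor form of the Killing spinor equation.

In the frame (2) write

$$
\mathbf x=\mathbf h_E,\qquad \mathbf l=\mathbf h_M,\qquad \xi=\varepsilon u-\mathbf v,\qquad \boldsymbol\kappa=\mathbf x+i\mathbf l.
$$

The complex vector $\boldsymbol\kappa$ represents the Killing spinor in the dyad. Its square is Lorentz invariant, so

$$
\boldsymbol\kappa\cdot\boldsymbol\kappa=\zeta^2,\qquad \zeta=r+iy. \tag{16}
$$

Any function $\Phi(r,y)$ thus becomes a Lorentz-invariant function of $h$, that is, of $(\mathbf x,\mathbf l)$. Define its gradient $\Phi^\sharp$ by $d\Phi=\frac12\Phi^\sharp_{ab}\,dh^{ab}$. This two-form commutes with $h$ and has parts $(-\Phi_x,\Phi_l)$.

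Given functions $\alpha(r)$ and $\gamma(y)$, put

$$
\Phi=\frac{\alpha-\gamma}{\Sigma},\qquad \Psi=\frac{y^2\alpha+r^2\gamma}{\Sigma},\qquad\text{so that}\quad \Psi_r=y^2\Phi_r,\quad \Psi_y=-r^2\Phi_y. \tag{17}
$$

It follows that

$$
d(-\Phi\,dt-\Psi\,d\psi)=-\Phi_r\,\vartheta^3\wedge\vartheta^0+\Phi_y\,\vartheta^1\wedge\vartheta^2=\Phi^\sharp.
$$

We need two cases, $(\alpha,\gamma)=\frac12(\Delta_r,\Delta_y)$ and $(\alpha,\gamma)=q(Qr,-Q_my)$. The corresponding functions $\Phi$ are

$$
N=\frac{\Delta_r-\Delta_y}{2\Sigma}=-\frac12\xi^a\xi_a,\qquad P=\mathrm{Re}\frac c\zeta,\qquad c=q(Q+iQ_m). \tag{18}
$$

The one-forms $-\Phi\,dt-\Psi\,d\psi$ are then $\frac12\xi_a$ and $qA_a$. Hence

$$
\nabla_a\xi_b=N^\sharp_{ab},\qquad qF_{ab}=P^\sharp_{ab}. \tag{19}
$$

**The curvature is the Hessian of $N$ with respect to $h$.** To see this, define two symmetric maps on two-forms,

$$
\mathcal R(W)_{ab}=\tfrac12R_{abcd}W^{cd},\qquad \mathcal H(W)=\frac{d}{d\epsilon}N^\sharp(h+\epsilon W)\Big|_{\epsilon=0}.
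$$

The Killing identity $\nabla_c\nabla_a\xi_b=R_{abdc}\xi^d$, together with (15) and (19), gives $\mathcal R(\xi\wedge w)=\mathcal H(\xi\wedge w)$ for all $w$. The Ricci identity applied to (15) gives

$$
[\mathcal R(w\wedge w'),h]=\nabla_w\xi\wedge w'-\nabla_{w'}\xi\wedge w=-[N^\sharp,w\wedge w'].
$$

Differentiating $[N^\sharp,h]=0$ with respect to $h$ gives the same equation for $\mathcal H$.

So $\mathcal R-\mathcal H$ takes values in the commutant of $h$, which is spanned by $\vartheta^3\wedge\vartheta^0$ and $\vartheta^1\wedge\vartheta^2$. Being symmetric, it vanishes on the orthogonal complement of this plane. It also vanishes on $\xi\wedge\vartheta^3$ and $\xi\wedge\vartheta^2$, whose projections span the plane. Therefore $\mathcal R=\mathcal H$.

Introduce the derivative

$$
\delta=\mathbf s\cdot\frac{\partial}{\partial\mathbf l}. \tag{20}
$$

Since $S$ has parts $(0,\mathbf s)$, we have shown that $\mathcal R(S)=\delta N^\sharp$, and so

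$$
\boldsymbol\Pi_E=-P_x+\delta N_x,\qquad \boldsymbol\Pi_M=P_l-\delta N_l,\qquad \tfrac14R_{abcd}S^{ab}S^{cd}=\delta^2N. \tag{21}
$$

By (15) and (19), along any motion of the frame,

$$
\begin{aligned}
\dot{\mathbf x}&=\nu\mathbf v+\varepsilon\mathbf w+\boldsymbol\beta\times\mathbf l+\mathbf x\times\boldsymbol\omega, &
\dot{\mathbf l}&=\mathbf w\times\mathbf v+\mathbf x\times\boldsymbol\beta+\mathbf l\times\boldsymbol\omega,\\
\dot{\mathbf v}&=-\nu N_x+\mathbf w\times N_l+\varepsilon\boldsymbol\beta+\mathbf v\times\boldsymbol\omega, &
\dot\varepsilon&=N_x\cdot\mathbf w+\boldsymbol\beta\cdot\mathbf v.
\end{aligned} \tag{22}
$$

From now on $\mathbf x,\mathbf l,\mathbf v,\varepsilon$ are independent variables when partial derivatives are taken. The chain rule and (22) give

$$
\begin{aligned}
\nabla_0f&=\mathbf v\cdot f_x-N_x\cdot f_v,\\
\boldsymbol\nabla f&=\varepsilon f_x+\mathbf v\times f_l+N_l\times f_v+f_\varepsilon N_x,\\
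\mathsf Bf&=\mathbf l\times f_x-\mathbf x\times f_l+\varepsilon f_v+f_\varepsilon\mathbf v.
\end{aligned} \tag{23}
$$

A few algebraic identities remain to be prepared. For $\Phi$ and $\Psi$ as in (17), define

$$
\mathbf n=\mathbf l\times\mathbf x,\qquad \mathsf M\mathbf v=\mathbf l\times(\mathbf v\times\mathbf l)+\mathbf x\times(\mathbf v\times\mathbf x),\qquad \hat\Phi=\mathbf l^2\Phi-\Psi. \tag{24}
$$

Lorentz invariance of $\Phi$ and $\Psi$ gives

$$
\mathbf x\times\Phi_x+\mathbf l\times\Phi_l=0,\qquad \mathsf B\Phi=0,\qquad \mathbf n\cdot\Phi_x=0,\qquad \mathsf B\hat\Phi=2\Phi\,\mathbf n. \tag{25}
$$

Next,

$$
\Phi_l\times\mathbf n=\mathsf M\Phi_x=\hat\Phi_x. \tag{26}
$$

The first equality is the Jacobi identity combined with the first two relations of (25). For the second, (16) gives $r_x=(r\mathbf x+y\mathbf l)/\Sigma$ and $y_x=(r\mathbf l-y\mathbf x)/\Sigma$. These are eigenvectors of $\mathsf M$ with eigenvalues $\mathbf l^2-y^2$ and $\mathbf l^2+r^2$, and (17) then gives the claim.

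The function $P$ is the real part of a holomorphic and harmonic function of $\boldsymbol\kappa$. Therefore

$$
\partial_x\cdot P_x=0,\qquad P_{l_il_j}=-P_{x_ix_j},\qquad P_{x_il_j}=P_{x_jl_i}. \tag{27}
$$

Finally,

$$
(\mathsf M\mathbf v)\times P_l+(\mathbf v\cdot\mathbf n)P_x+2P\,\mathbf v\times\mathbf l=\mathbf v\times\hat P_l. \tag{28}
$$

To check this, put $\sigma=\boldsymbol\kappa\cdot\mathbf l$, so that $\hat P=\mathrm{Re}(-ic\sigma/\zeta)$. The quantities $P$, $P_x$, $P_l$, $\hat P_l$ are the real parts of $c\zeta^{-3}$ times, respectively,

$$
\zeta^2,\qquad -\boldsymbol\kappa,\qquad -i\boldsymbol\kappa,\qquad \zeta^2\mathbf l-(i\zeta^2+\sigma)\boldsymbol\kappa.
$$

Equation (28) follows on substituting these and using

$$
(\mathsf M\mathbf v)\times\boldsymbol\kappa=(\zeta^2-2i\sigma)\,\mathbf v\times\boldsymbol\kappa+i(\boldsymbol\kappa\cdot\mathbf v)\mathbf n,\qquad
(\boldsymbol\kappa\cdot\mathbf v)\mathbf n-(\mathbf v\cdot\mathbf n)\boldsymbol\kappa=\mathbf v\times(\sigma\boldsymbol\kappa-\zeta^2\mathbf l).
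$$

## 5. Constants of Motion to Second Order in the Spin

Define three functions that do not involve the spin,

$$
\begin{aligned}
\mathcal E&=\tfrac12(\mathbf v^2-\varepsilon^2)+N,\qquad\qquad \mathcal L=\mathbf v\cdot\mathbf n+\frac{\hat P}{m},\\
\mathcal I&=\tfrac12\mathbf v\cdot\mathsf M\mathbf v+\Big(\varepsilon+\frac{2P}{m}\Big)\mathbf v\cdot\mathbf n+\hat N+2\Big(\varepsilon+\frac Pm\Big)\frac{\hat P}{m},
\end{aligned} \tag{29}
$$

and an operator quadratic in the spin,

$$
\mathcal D=\delta^2+\frac Tm,\qquad T=(\mathbf s\times\delta P_x)\cdot\frac{\partial}{\partial\mathbf v}-\delta^2P\,\frac{\partial}{\partial\varepsilon}. \tag{30}
$$

From them we form

$$
\boxed{\;H=-\frac{m^2}{2}-\delta P+\frac{\mathcal D\mathcal E}{2},\qquad K=\frac{\mathbf l^2}{2}-\frac{\delta\mathcal L}{m}+\frac{\mathcal D\mathcal I}{2m^2},\qquad Y=\mathbf s\cdot\mathbf l-\frac{\mathcal D\mathcal L}{2m}.\;} \tag{31}
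$$

The first of these is the Hamiltonian (1). Its dipole and curvature terms agree by (19) and (21). For the last term, (22) and (27) give

$$
q\,s^as^bu^c\nabla_aF_{bc}=-\mathbf s\cdot\big[\varepsilon P_{xx}\mathbf s+P_{xl}(\mathbf s\times\mathbf v)\big]=\varepsilon\,\delta^2P+\mathbf v\cdot(\mathbf s\times\delta P_x)=T\mathcal E.
$$

The functions $K$ and $Y$ are the generalized Carter and Rüdiger constants. Let $J_t$ and $J_\psi$ be the Killing charges $(p_a+qA_a)\chi^a+\frac12S^{ab}\nabla_a\chi_b$ for $\chi=\partial_t$ and $\chi=\partial_\psi$.

**Result.** *In the field (13)–(14), for all $\Delta_r$, $\Delta_y$, $Q$, $Q_m$ and $q$,*

$$
\{K,H\}=O(|\mathbf s|^3),\qquad \{Y,H\}=O(|\mathbf s|^3),\qquad \{Y,K\}=O(|\mathbf s|^3), \tag{32}
$$

*locally uniformly in position and momentum. The charges $J_t$ and $J_\psi$ commute exactly with $H$, $K$, $Y$ and with each other. At generic points, for small $\mathbf s\ne0$, the five functions are independent. The motion is therefore Liouville integrable through second order in the spin.*

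The rest of this section is the proof. The functions (31) and the bracket are homogeneous under a common rescaling of $m$, $\mathbf s$ and $q$. We may thus set $m=1$ once the derivatives $f_m$ have been taken.

**The leading flows.** Each of the three functions has $f_1=-\delta U$ and $f_2=\frac12\mathcal D\mathcal F$, with $U$ and $\mathcal F$ as follows.

| $f$ | $U$ | $\mathcal F$ | $\nu^0$ | $\mathbf w^0$ |
|---|---|---|---|---|
| $H$ | $P$ | $\mathcal E$ | $1$ | $0$ |
| $K$ | $\mathcal L$ | $\mathcal I$ | $0$ | $\mathbf n$ |
| $Y$ | $-\mathbf l^2/2$ | $-\mathcal L$ | $0$ | $0$ |

Equations (9) at $\mathbf s=0$ give the last two columns, and in all three cases

$$
\mathbf w^0=U_v,\qquad \boldsymbol\beta^0=-U_x,\qquad \boldsymbol\omega=-U_l,\qquad \dot m^0=0.
$$

For $K$ this uses $\boldsymbol\beta^0=\mathbf n\times P_l-\mathbf v\times\mathbf l=-\mathcal L_x$, which follows from (26).

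Insert these in (22). Rotational invariance of $U$ gives $X_f\mathbf l=0$. The other equations become

$$
\begin{aligned}
X_f\mathbf x&=\nu^0\mathbf v+\mathsf BU,\qquad\qquad X_f\varepsilon=N_x\cdot U_v-\mathbf v\cdot U_x,\\
X_f\mathbf v&=-\nu^0N_x+U_v\times N_l-\varepsilon U_x-\mathbf v\times U_l.
\end{aligned} \tag{33}
$$

We claim that, identically in the independent variables,

$$
X_f\mathbf x=\mathcal F_v,\qquad X_f\mathbf v=-\mathcal F_x+\mathcal F_\varepsilon P_x-\mathcal F_v\times P_l,\qquad X_f\varepsilon=-\mathcal F_v\cdot P_x. \tag{34}
$$

For $H$ this follows from $\mathsf BP=0$. For $Y$, by (25) and (26), both (33) and (34) describe the rotation $X_Y\mathbf x=\mathbf x\times\mathbf l$, $X_Y\mathbf v=\mathbf v\times\mathbf l$, $X_Y\varepsilon=0$.

For $K$, equations (25), (26) and (33) give

$$
X_K\mathbf x=\mathsf M\mathbf v+(\varepsilon+2P)\mathbf n=\mathcal I_v,\qquad X_K\varepsilon=-\mathbf v\cdot\hat P_x=-\mathcal I_v\cdot P_x,
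$$

$$
X_K\mathbf v=-\hat N_x-\varepsilon(\mathbf v\times\mathbf l+\hat P_x)-\mathbf v\times(\mathbf x\times\mathbf v)-\mathbf v\times\hat P_l.
$$

Direct differentiation of (29), with (26), gives

$$
\begin{aligned}
-\mathcal I_x+\mathcal I_\varepsilon P_x-\mathcal I_v\times P_l={}&-\hat N_x-\varepsilon(\mathbf v\times\mathbf l+\hat P_x)-\mathbf v\times(\mathbf x\times\mathbf v)\\
&-\big[(\mathsf M\mathbf v)\times P_l+(\mathbf v\cdot\mathbf n)P_x+2P\,\mathbf v\times\mathbf l\big].
\end{aligned}
$$

The last two expressions agree by (28), which proves (34).

Equations (34) say that $X_f=[\![\,\cdot\,,\mathcal F]\!]$ for an auxiliary bracket in the variables $(\mathbf x,\mathbf v,\varepsilon)$, with $\mathbf l$ and $\mathbf s$ as parameters:

$$
\begin{aligned}
[\![\mathcal F,\mathcal G]\!]&=\mathcal F_x\cdot\mathcal G_v-\mathcal F_v\cdot\mathcal G_x+\langle\mathcal F,\mathcal G\rangle_P,\\
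\langle\mathcal F,\mathcal G\rangle_\Phi&=\Phi_x\cdot(\mathcal F_v\mathcal G_\varepsilon-\mathcal F_\varepsilon\mathcal G_v)-\Phi_l\cdot(\mathcal F_v\times\mathcal G_v).
\end{aligned} \tag{35}
$$

For $f=H$ this is a Newtonian particle in the field of two centres at the imaginary positions $\mathbf x=\pm i\mathbf l$, carrying magnetic monopoles. Separable problems of this type, and their analogy with Carter's constant, are well known [17, 18].

By (22) and (25), every motion of the frame has $\dot{\mathcal E}=0$ identically. Also $X_Y\mathcal I=0$, because $X_Y$ is a rotation about $\mathbf l$. Hence

$$
[\![\mathcal E,\mathcal I]\!]=[\![\mathcal E,\mathcal L]\!]=[\![\mathcal I,\mathcal L]\!]=0. \tag{36}
$$

These hold for every $\mathbf l$, so they may be differentiated with $\delta$.

**The first corrections.** We show that in all three cases

$$
\begin{aligned}
\nu^1&=-\delta\mathcal F_\varepsilon, & \mathbf w^1&=-\delta\mathcal F_v,\\
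\dot m^1&=-\mathcal F_v\cdot\delta P_x,\qquad & \boldsymbol\beta^1&=\delta\mathcal F_x-\mathcal F_\varepsilon\,\delta P_x+\mathcal F_v\times\delta P_l.
\end{aligned} \tag{37}
$$

In the first equation both sides vanish for $H$ and $Y$. For $K$ we have $\nu^1=-\partial_mK_1=-\delta(\mathbf v\cdot\mathbf n+2\hat P)=-\delta\mathcal I_\varepsilon$.

For the second, (23) gives $\delta\mathsf BU=\mathsf B\delta U+\mathbf s\times U_x$. Then by (9), (33) and (34),

$$
\mathbf w^1=-\mathsf B\delta U+U_x\times\mathbf s=-\delta\mathsf BU=-\delta\mathcal F_v.
$$

With (21) and (23), the remaining equations of (9) are, at first order,

$$
\begin{aligned}
\dot m^1+P_x\cdot\mathbf w^1&=\delta N_x\cdot U_v+N_x\cdot\delta U_v-\mathbf v\cdot\delta U_x,\\
\boldsymbol\beta^1+\nu^1P_x-\mathbf w^1\times P_l&=\nu^0\delta N_x-U_v\times\delta N_l-\delta U_v\times N_l+\varepsilon\,\delta U_x+\mathbf v\times\delta U_l.
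\end{aligned}
$$

By (33) the right sides are $\delta(X_f\varepsilon)$ and $-\delta(X_f\mathbf v)$. Substituting (34) for these gives the last two equations of (37).

**The brackets at orders zero and one.** All leading flows preserve $\mathbf l$ and $\mathbf s$, and $Y_0=0$. By (12), the three brackets vanish at order zero, and those containing $Y$ vanish at order one.

For $H$ we have $\nu^1=0$, $\mathbf w^1=0$ and $\boldsymbol\beta^1=-\delta(X_H\mathbf v)$. Since $\mathsf BK_0=\mathbf n=\mathcal L_v$, $\mathcal L_\varepsilon=0$ and $X_H\mathbf x=\mathbf v$,

$$
\{K,H\}_1=-X_H\delta\mathcal L-\mathcal L_v\cdot\delta(X_H\mathbf v)=-\delta(X_H\mathcal L)=0.
$$

**The brackets at order two.** Let $f,k$ be any two of $H,K,Y$, and let $\mathcal F,\mathcal G$ be their entries in the table. From (37),

$$
\mathbf w_f^1\cdot\boldsymbol\beta_k^1-\nu_f^1\dot m_k^1=-\delta\mathcal F_v\cdot\delta\mathcal G_x+\langle\delta\mathcal F,\mathcal G\rangle_{\delta P}.
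$$

The terms of $\Omega_0$ that contain the electromagnetic field give $\langle\delta\mathcal F,\delta\mathcal G\rangle_P$. Therefore

$$
\Omega_0(Z_f^1,Z_k^1)=[\![\delta\mathcal F,\delta\mathcal G]\!]+\langle\delta\mathcal F,\mathcal G\rangle_{\delta P}+\langle\mathcal F,\delta\mathcal G\rangle_{\delta P}.
$$

These are exactly the cross terms that arise when $\delta^2$ acts on (35):

$$
\delta^2[\![\mathcal F,\mathcal G]\!]=[\![\delta^2\mathcal F,\mathcal G]\!]+[\![\mathcal F,\delta^2\mathcal G]\!]+2\Omega_0(Z_f^1,Z_k^1)+\langle\mathcal F,\mathcal G\rangle_{\delta^2P}. \tag{38}
$$

The last term is removed by $T$, which satisfies

$$
T[\![\mathcal F,\mathcal G]\!]=[\![T\mathcal F,\mathcal G]\!]+[\![\mathcal F,T\mathcal G]\!]-\langle\mathcal F,\mathcal G\rangle_{\delta^2P}. \tag{39}
$$

The difference of the two sides of (39) is antisymmetric and is a derivation in each argument. It therefore suffices to check (39) on pairs of coordinates.

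- For pairs containing some $x_i$, every term vanishes.
- For $(v_i,\varepsilon)$, the left side vanishes and the right side is $\delta^2P_{x_i}-\delta^2P_{x_i}=0$.
- For $(v_i,v_j)$, the condition is $\partial_x\times(\mathbf s\times\delta P_x)=\delta^2P_l$.

The last condition holds by (27):

$$
\partial_x\times(\mathbf s\times\delta P_x)=\mathbf s\,\delta(\partial_x\cdot P_x)-\delta(P_{xx}\mathbf s)=\delta(P_{ll}\mathbf s)=\delta^2P_l.
$$

Add (38) and (39), and compare with the last line of (12). This gives

$$
2\{f,k\}_2=[\![\mathcal D\mathcal F,\mathcal G]\!]+[\![\mathcal F,\mathcal D\mathcal G]\!]+2\Omega_0(Z_f^1,Z_k^1)=\mathcal D[\![\mathcal F,\mathcal G]\!],
$$

which vanishes by (36). The solution of (9) is smooth in $\mathbf s$ near zero, so (32) follows.

**The Killing charges and independence.** The charges $J_t$ and $J_\psi$ generate commuting isometries that preserve $A$, $h$ and $\xi$. They therefore commute with each other and with the functions (31).

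At $\mathbf s=0$ they determine the components $p_0,p_1$ of the momentum in the coframe $\vartheta$. In that coframe

$$
m^2=p_0^2-p_1^2-p_2^2-p_3^2,\qquad m^2\mathbf l^2=r^2(p_1^2+p_2^2)+y^2(p_0^2-p_3^2).
$$

The Jacobian of these two functions with respect to $(p_2,p_3)$ is $4\Sigma p_2p_3$. Moreover $\mathbf s\cdot\mathbf l$ varies with the direction of the spin wherever $\mathbf s\times\mathbf l\ne0$. At points where neither of these quantities vanishes, the five functions are independent for small $\mathbf s$. This completes the proof.

For the Kerr–Newman field, the functions (31) are regular on the axis and continuous in $a$ when written in Boyer–Lindquist coordinates. So (32) also holds on the axis and for $a=0$.

## 6. General and Radial Trajectories

The leading flow of $H$ is the system (3). Its solution for general orbits is contained in the formulas above, as the charged form of Marck's construction [5].

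Since $\mathbf l$ is constant, take a dyad with $\mathbf l=\ell\,e_3$ and $\ell>0$. By (16),

$$
x_3=\frac{ry}{\ell},\qquad x_1+ix_2=\frac{\sqrt{(r^2+\ell^2)(\ell^2-y^2)}}{\ell}\,e^{i\varphi}.
$$

Here $r(\tau)$ and $y(\tau)$ are given by Carter's quadratures [3]. Since $d\mathbf x/d\tau=\mathbf v$, conservation of $\mathcal L$ gives

$$
\Sigma\frac{d\varphi}{d\tau}=\ell\left[\frac{\mathcal L-qQ_my/m}{\ell^2-y^2}-\frac{\mathcal L+qQr/m}{r^2+\ell^2}\right].
$$

The components of $h$ and $\xi$ are then known in the moving frame as well as in the coframe $\vartheta$. No proper orthochronous Lorentz transformation other than the identity fixes both $h$ and $\xi$. This determines $(\eta,\pi)$ up to a common sign. Any other solution of (3) along the same orbit differs by a constant $SU(2)$ transformation.

For the radial motion considered in [1], $\mathbf l=0$ and $\boldsymbol\omega=0$. The dyad is a boost of the static dyad $(o,\iota)$, and $\widetilde E=\varepsilon+P/m$ is constant. At every radius outside the horizon,

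$$
\eta=e^{\theta/2}o,\qquad \pi=e^{-\theta/2}\iota,\qquad \cosh\theta=\frac{\widetilde E-qQ/(mr)}{\sqrt{1-2M/r}}.
$$

For $\widetilde E=1$ and large $r$ this gives $\theta^2\simeq(2M/r)\,[1-qQ/(mM)]$. The weak-field formula of [1] has the square of this bracket, because it uses the relation between $r$ and $\tau$ of an uncharged particle.

## 7. Conclusions

In the frame defined by the two spinors, the gravitational and electromagnetic fields of a Kerr–Newman black hole are described by two scalar functions of the Killing spinor. The field strength is the gradient of one and the curvature is the Hessian of the other. This leads to the explicit constants (31), and to integrability through second order in the spin with both interactions present at full strength.

The second-order results for neutral particles in Kerr and for charged particles in flat spacetime are the cases $q=0$ and $G\to0$ of this statement. We have shown that the couplings in (1) are sufficient for integrability. We have not proved that they are necessary, and we make no claim at cubic order.

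## References

1. J. Buitrago, *Unified Picture of Electromagnetic and Gravitational Forces in Two-Spinor Language*, arXiv:2009.01932.
2. A. Bette and J. Buitrago, arXiv:hep-th/0404129.
3. B. Carter, Phys. Rev. **174** (1968) 1559; Commun. Math. Phys. **10** (1968) 280.
4. M. Walker and R. Penrose, Commun. Math. Phys. **18** (1970) 265.
5. J.-A. Marck, Proc. R. Soc. Lond. A **385** (1983) 431.
6. R. Rüdiger, Proc. R. Soc. Lond. A **375** (1981) 185; **385** (1983) 229.
7. G. W. Gibbons, R. H. Rietdijk and J. W. van Holten, Nucl. Phys. B **404** (1993) 42; M. Tanimoto, Nucl. Phys. B **442** (1995) 549.
8. A. N. Seenivasan, P. Ramond, S. Isoyama and S. R. Dolan, arXiv:2611.23401.
9. G. Compère, A. Druart and J. Vines, SciPost Phys. **15** (2023) 226.
10. P. Ramond, S. Isoyama and A. Druart, arXiv:2601.06416.
11. P. Ramond, arXiv:2611.31200.
12. C. de Firmian and J. Vines, arXiv:2602.18790.
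13. S. Kim and S. Lee, arXiv:2604.26544.
14. J.-H. Kim, arXiv:2603.07537.
15. H. P. Künzle, J. Math. Phys. **13** (1972) 739; J.-M. Souriau, Ann. Inst. H. Poincaré A **20** (1974) 315.
16. V. P. Frolov, P. Krtouš and D. Kubizňák, Living Rev. Relativ. **20** (2017) 6.
17. D. Lynden-Bell, Mon. Not. R. Astron. Soc. **312** (2000) 301; C. M. Will, Phys. Rev. Lett. **102** (2009) 061101.
18. S. Krivonos, A. Nersessian and V. Ohanyan, Phys. Rev. D **75** (2007) 085002.
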